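\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,enumitem,hyperref}
\setlist[enumerate]{leftmargin=2em,label=(\arabic*)}
\setlist[itemize]{leftmargin=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\covD}{\mathbf{D}}
\newcommand{\rd}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Ext}{\mathfrak{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
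\newcommand{\pfstep}[1]{\vskip.5em\noindent{\bf #1.}}

\begin{document}

\title[Large data local theory for Yang--Mills]{A short proof of large data
local well-posedness for the hyperbolic Yang--Mills equation at critical
regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Tataru showed that the hyperbolic Yang--Mills equation on $\R^{1+d}$,
$d\geq4$, is locally well-posed in the temporal gauge for critical Sobolev data
of any size and in any topological class, for a time given by the concentration
scale. They derived this from the small data theorem through a theory of
excision for rough initial data sets.

We give a shorter derivation from the same small data theorem. Solutions of the
Gauss equation are extended by a single formula, built from a reflection and the
Newtonian potential. Continuous dependence is proved in one fixed smooth gauge.
Support-preserving inverses of the divergence, rough gauge transformations and
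the continuity of the Coulomb gauge are not needed.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the local theory of the hyperbolic Yang--Mills equation at
the scale-invariant Sobolev regularity. Our aim is to simplify the proof of the
large data well-posedness theorem of Oh and Tataru \cite[Theorem~1.22]{OT}.

We keep their overall scheme: localize the data, make it small by a change of
gauge, extend it to $\R^d$, solve, and patch by finite speed of propagation. The
work in \cite{OT} lies in three places, and we treat each of them differently.
\begin{enumerate}
\item {\it The Gauss equation.} In \cite{OT}, the error caused by extending the
data is removed with a specially constructed inverse of the covariant divergence
that preserves exterior supports. We extend by a reflection that preserves
divergence-free fields. The ordinary operator $\rd\Delta^{-1}$ then suffices;
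see \eqref{eq:ext}.

\item {\it Continuous dependence.} In \cite{OT}, each rough data set is put in
its own Coulomb gauge. This calls for a calculus of discontinuous gauge
transformations, a compactness argument for their strong convergence modulo
constants, and an equivariant extension. We use only that smallness is an open
condition: a smooth gauge chosen for one late term of a Cauchy sequence serves
for all later terms.

\item {\it The boundary.} In \cite{OT}, data near the boundary is localized to
an intersection of two balls. The connection is put in a radial gauge and
reflected, and its angular and radial regularity are recovered separately. We
localize to smooth star-shaped domains, on which a single interpolation estimate
covers the interior and the boundary alike.
\end{enumerate}
As a result, the whole construction takes place in the smooth category, and rough
data are reached at the end by density.

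The rest of the introduction states the theorem and the results we quote.
Section~\ref{sec:notation} fixes notation, and the proof occupies
Sections~\ref{sec:gauge}--\ref{sec:local}. Section~\ref{sec:examples}, which is
not part of the proof, contains examples that explain the form of the statement.

\subsection{Hyperbolic Yang--Mills equation}
Fix $d\geq4$ and a compact matrix group $\G$, whose Lie algebra $\g$ carries an
$Ad$-invariant inner product. For a $\g$-valued $1$-form $A$ on Minkowski space
$\R^{1+d}$, put $\covD_\alpha=\rd_\alpha+[A_\alpha,\cdot\,]$ and
$F_{\alpha\beta}=\rd_\alpha A_\beta-\rd_\beta A_\alpha+[A_\alpha,A_\beta]$. The
Yang--Mills equation is
\begin{equation}\label{eq:ym}
\covD^\alpha F_{\alpha\beta}=0.
\end{equation}
A solution is \emph{temporal} if $A_0=0$, and we then write
$A[t]=(A_x,\rd_tA_x)(t)$. An \emph{initial data set} is a pair $u=(a,e)$ of
$\g$-valued spatial $1$-forms satisfying the Gauss equation
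\begin{equation}\label{eq:gauss}
\rd^je_j+[a^j,e_j]=0.
\end{equation}
A $\G$-valued function $O(x)$ acts on data sets, and likewise on temporal
solutions, by
\[
O\cdot u=\big(Ad(O)a-\rd O\,O^{-1},\ Ad(O)e\big).
\]
The critical exponent and spaces are
\[
s=\tfrac{d-2}{2},\qquad \calH=H^s\times H^{s-1},\qquad
\dot\calH=\dot H^s\times\dot H^{s-1}.
\]
Following \cite{OT}, we measure the size of the data on a set $U$
by\footnote{The displayed definition in \cite{OT} has $\frac{d-2}{2}$ covariant
derivatives. The scale-invariant number, which is the one used in the proofs
there, is $s-1=\frac{d-4}{2}$.}
\[
\calE_U(u)=
\begin{cases}
\nrm{\covD^{(s-1)}(F[a],e)}_{L^2(U)}^2+\nrm{(F[a],e)}_{L^{d/2}(U)}^2,
 & d\text{ even},\\[2pt]
\nrm{u}_{\dot\calH(U)}^2, & d\text{ odd}.
\end{cases}
\]
For $X=B_R$ or $\R^d$, the \emph{concentration scale} with threshold $\eps_*$ is
\[
r_c=\sup\set{r>0:\calE_{X\cap B_r(x)}(u)\leq\eps_*^2\text{ for all }x\in X}.
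\]

\subsection{Local theory in an arbitrary topological class}
The theorem asserts well-posedness up to time $r_c$. By the scaling
$A\mapsto\lambda A(\lambda t,\lambda x)$, it suffices to state it for
$r_c\geq1$ and times in $[0,1)$. Accordingly, let
\[
\calD(X)=\set{(t,x):0\leq t<1,\ \set{y:\abs{y-x}\leq t}\subseteq X}.
\]
For a ball $B$, let $C\calH(\calD(B))$ be the Banach space of restrictions to
$\calD(B)$ of elements of $C([0,1];\calH(\R^d))$, with the quotient norm.

\begin{theorem}[Local well-posedness at optimal regularity]\label{thm:main}
There is $\eps_*>0$ with the following property. Let $X=B_R$ or $\R^d$. Every
initial data set $u=(a,e)\in\calH_{loc}(X)$ with $r_c\geq1$ has a temporal
solution $A$ on $\calD(X)$ with $A[0]=u$. It is the only such solution that is a
limit of smooth solutions in $C\calH(\calD(B))$ for every ball $B\Subset X$.
Moreover:
\begin{enumerate}
\item (Regular data) If $u$ is smooth, then $A$ is smooth, and it is the unique
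smooth temporal solution with this data.

\item (Rough data) For every ball $B\subseteq X$, including $B=X$ when $X=B_R$,
the map $u\mapsto(A_x,\rd_tA_x)$ is continuous from the topology of $\calH(B)$ to
that of $C\calH(\calD(B))$.

Suppose that $X=\R^d$ and that the translates of $u$ are relatively compact in
$\calH(B_2)$. Then $A[t]$ is also continuous in $t$, and the solution map is
continuous at $u$ uniformly in $t$, for the uniformly local norm
$\sup_x\nrm{\cdot}_{\dot\calH(B_1(x))}$.

\item (A-priori bound) For every ball $B\subseteq X$ with $u\in\calH(B)$,
\begin{equation}\label{eq:bound}
\nrm{(A_x,\rd_tA_x)}_{C\calH(\calD(B))}\lesssim(1+M)^{s-1}\nrm{u}_{\calH(B)},
\qquad M=\sup_{x\in B}\nrm{a}_{H^s(B\cap B_1(x))}.
\end{equation}
The factor $(1+M)^{s-1}$ equals $1$ if $d=4$, and is $O(1)$ if $d$ is odd.
\end{enumerate}
\end{theorem}

Existence requires no condition at infinity, so all topological classes are
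included. The compactness condition in (2) holds, for instance, whenever
$\nrm{u}_{\calH(B_2(x))}\to0$ as $\abs{x}\to\infty$.

\begin{remark}\label{rem:reading}
This is \cite[Theorem~1.22]{OT}, with the same data, lifespan and domain. We have
made two points explicit. First, the bound (3) is written there without
indicating what the constant depends on. It has to depend on the scale, and for
even $d\geq6$ also on the size of $a$. Second, (2) is phrased there with the
uniformly local norm. On $B_R$ that norm is equivalent to the $\calH(B_R)$ norm,
so we obtain the statement as written. On $\R^d$, continuity in that norm fails
at some data, so for general data the local topology must be understood. These
three claims are verified in Section~\ref{sec:examples}.
\end{remark}

\subsection{Quoted results and earlier work}
Apart from standard facts on Sobolev spaces and linear elliptic equations, we use
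two results. Both are also taken as given in \cite{OT}. We use nothing that is
proved in \cite{OT}.

\begin{theorem}[Small data]\label{thm:small}
There is $\delta_0>0$ such that each initial data set $u$ on $\R^d$ with
$\nrm{u}_{\dot\calH}<\delta_0$ has a temporal solution with $A[0]=u$ and
\[
\nrm{A[\cdot]}_{C([0,1];\dot\calH)}\lesssim\nrm{u}_{\dot\calH}.
\]
The solution depends continuously on $u$ in these norms, and it is smooth if
$u\in H^\infty$.
\end{theorem}

This is due to Oh and Tataru \cite[Theorems~1.13 and~1.18]{OT2}, following work
in the Coulomb gauge by Krieger--Sterbenz \cite{KS} and Krieger--Tataru
\cite{KT}. The proof in \cite{OT2} is written for $d=4$. The statement for all
$d\geq4$ is recorded as \cite[Theorem~5.2]{OT}, with the remark that the proof
carries over, and is used there together with persistence of regularity. We rely
on it to exactly the same extent, and do not reprove it.

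\begin{theorem}[{Uhlenbeck \cite[Theorem~2.1]{Uh}}]\label{thm:uh}
Let $\frac d2<p<d$. If $\alpha\in W^{1,p}(B_1)$ is a $\g$-valued $1$-form with
$\nrm{F[\alpha]}_{L^{d/2}}$ sufficiently small, then there is
$O\in W^{2,p}(B_1;\G)$ such that $\beta=Ad(O)\alpha-\rd O\,O^{-1}$ satisfies
\begin{equation}\label{eq:coulomb}
\rd^j\beta_j=0\text{ in }B_1,\qquad x^j\beta_j=0\text{ on }\rd B_1,
\end{equation}
and $\nrm{\beta}_{W^{1,d/2}}\lesssim\nrm{F[\alpha]}_{L^{d/2}}$.
\end{theorem}

\begin{remark}
Combining local Coulomb gauges with causality in the temporal gauge goes back to
Klainerman--Machedon \cite{KM}. Treating a small potential in \eqref{eq:gauss} by
iteration is as in \cite[Proposition~4.2]{OT}. The support-preserving operators
on which that proposition rests were later applied by Gavrus \cite{Ga}, and
developed much further in \cite{MOT,IMOT}.

Our linear extension (Lemma~\ref{lem:lin}) combines the method of Seeley
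\cite{Se} with the idea, used by Hiptmair--Li--Zou \cite{HLZ}, of reflecting
differential forms by pullback. For other extensions of divergence-free fields
and of forms, see \cite{KMPT,GS,Li}. Restoring the constraint after smoothing by
solving an elliptic equation (Lemma~\ref{lem:dense}) is a standard device; see
\cite{KM,Ga} for approximation results in three dimensions. What we add is the
formula \eqref{eq:ext} and the arrangement of the proof around a fixed smooth
gauge.
\end{remark}

\begin{remark}
The surgery theorems of \cite{OT} allow large potentials and general convex
domains, which is more than Theorem~\ref{thm:main} requires. We do not reprove
them, nor the results of \cite{OT} on global gauges, on $d=3$ and on instantons.
\end{remark}

\section{Notation and conventions}\label{sec:notation}
\begin{itemize}
\item Implicit constants depend only on $d$, on the fixed group $\G$ with its
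inner product, and on the exponents of the norms involved.

\item We write $\rd^{(m)}$ and $\covD^{(m)}$ for the collections of spatial
derivatives and covariant derivatives of order $m$, and $\covD_a$ when the
potential needs to be named. Spatial $1$-forms are identified with vector fields.
We set $H^\infty=\bigcap_mH^m$.

\item Sobolev spaces on $U\subseteq\R^d$ are defined by restriction. Recall that
multiplication by a function in $C^\infty_c$ is bounded on $\dot H^\sigma$ for
$\abs{\sigma}<\frac d2$, and that the norms of $\calH(U)$ and $\dot\calH(U)$ are
equivalent if $U$ has diameter $O(1)$.

\item We use the Sobolev product law \cite[Corollary~2.55]{BCD} in the form
\begin{equation}\label{eq:prod}
\nrm{fg}_{\dot H^{\sigma-1}}\lesssim\nrm{f}_{\dot H^s}\nrm{g}_{\dot H^\sigma},
\qquad 0\leq\sigma\leq s.
\end{equation}

\item We use the regularity theory of the linear div-curl system (see
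\cite[Chapter~5]{We}). Let $1<p,r<\infty$ and $k\geq0$. If
$\beta\in W^{1,p}\cap L^r(B_1)$ satisfies \eqref{eq:coulomb} and
$\ud\beta\in W^{k,r}$, then $\beta\in W^{k+1,r}$ and
\begin{equation}\label{eq:divcurl}
\nrm{\beta}_{W^{k+1,r}}\lesssim\nrm{\ud\beta}_{W^{k,r}}+\nrm{\beta}_{L^r}.
\end{equation}
\end{itemize}

\section{Connections with small curvature}\label{sec:gauge}
In this section we choose the domains on which the data will be localized, and
find on each of them a smooth gauge in which the data is small.

\subsection{Cells}
We round off the intersection of two balls as follows.

\begin{lemma}\label{lem:cell}
Let $R\geq1$ and $\abs{y}\leq R-1$. There is a domain $K=y+\set{q<1}$ with
\[
B_R\cap B_4(y)\subseteq K\subseteq B_R\cap B_8(y),
\]
where $q$ is positively homogeneous of degree one, $\frac18\leq q\leq1$ on
$\mathbb S^{d-1}$, and $\nrm{q}_{C^k(\mathbb S^{d-1})}\lesssim_k1$ for all $k$,
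uniformly in $R$ and $y$.
\end{lemma}
\begin{proof}
The ray from $y$ in the direction $\theta$ leaves $B_R$ at distance
$1/p(\theta)\geq1$, where
\[
p(\theta)=\mu y\cdot\theta+\sqrt{(\mu y\cdot\theta)^2+\mu},\qquad
\mu=(R^2-\abs{y}^2)^{-1}.
\]
We have $\mu\leq1$ and $\abs{\mu y}\leq1$, and the square root is at least $p/2$.
So all derivatives of $p$ are uniformly bounded where $p\geq\frac18$. Fix a
smooth nondecreasing function $m(\tau)\geq\tau$ that is constant for
$\tau\leq\frac18$ and equals $\tau$ for $\tau\geq\frac14$. Then $q=m(p)$ on
$\mathbb S^{d-1}$ has the required properties.
\end{proof}

We call these domains \emph{cells}. Fix a smooth nondecreasing function $\zeta$
on $[0,1]$ that vanishes near $0$ and has $\zeta(1)=1$. The map
\[
\Psi(x)=y+q(x/\abs{x})^{-\zeta(\abs{x})}\,x
\]
sends rays to rays, with radial derivative at least $1$. It is therefore a
diffeomorphism $\overline{B_1}\to\overline K$, and all derivatives of
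$\Psi^{\pm1}$ are uniformly bounded. In particular, the Sobolev and
Gagliardo--Nirenberg inequalities hold on cells with uniform constants.

\subsection{A smooth gauge on a cell}
\begin{lemma}\label{lem:gauge}
Let $K$ be a cell, and let $u=(a,e)$ be smooth on $\overline K$ with
$\calE_K(u)\leq\eta^2$, where $\eta$ is sufficiently small. Then there is
$O\in C^\infty(\overline K;\G)$ such that
$\nrm{O\cdot u}_{\calH(K)}\lesssim\eta$ and
\begin{equation}\label{eq:mult}
\nrm{Ad(O^{\pm1})v}_{\calH(K)}\lesssim(1+\nrm{a}_{H^s(K)})^s\nrm{v}_{\calH(K)}
\qquad\text{for all }v\in\calH(K).
\end{equation}
\end{lemma}
\begin{proof}
If $d$ is odd, take $O=Id$. Let $d$ be even, so that $s$ is an integer.

\pfstep{Step 1: Choice of gauge}
Apply Theorem~\ref{thm:uh} to $\alpha=\Psi^*a$ with $p=\frac{3d}4$. Then
$\beta\in L^{3d}$, $O\in W^{1,3d}$, and
\[
\ud\beta=Ad(O)F[\alpha]-\tfrac12[\beta\wedge\beta],\qquad
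\rd O=O\alpha-\beta O.
\]
By \eqref{eq:divcurl}, $\beta\in W^{1,r}$ with $r=\frac{3d}2>d$. For $k\geq1$ the
space $W^{k,r}$ is an algebra, so these equations and \eqref{eq:divcurl} improve
$\beta,O\in W^{k,r}$ to $\beta,O\in W^{k+1,r}$. Hence $O$ is smooth up to the
boundary.

Transport $O$ to $K$ by $\Psi$, and write $O\cdot u=(b,f)$. From now on all norms
are taken over $K$. Since pullback commutes with $\ud$, Theorem~\ref{thm:uh} and
\eqref{eq:divcurl} give
\begin{equation}\label{eq:b}
\nrm{b}_{L^d}+\nrm{b}_{H^1}\lesssim\eta,\qquad
\nrm{b}_{H^s}\lesssim\nrm{\rd^{(s-1)}\ud b}_{L^2}+\eta.
\end{equation}

\pfstep{Step 2: Smallness}
Assign to $\rd^{(j)}b$ the weight $j+1$. The difference
$\rd^{(s-1)}\ud b-\covD_b^{(s-1)}F[b]$ is a sum of products of $n\geq2$ such
factors, of total weight $s+1=\frac d2$. By the Gagliardo--Nirenberg inequality,
\[
\nrm{\rd^{(j)}b}_{L^{d/(j+1)}}\lesssim\nrm{b}_{L^d}^{1-j/s}\nrm{b}_{H^s}^{j/s},
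\qquad 0\leq j\leq s.
\]
H\"older's inequality therefore bounds each product in $L^2$ by a constant times
\[
\eta^{n-\vartheta}\nrm{b}_{H^s}^{\vartheta}\leq\eta(1+\nrm{b}_{H^s}),
\qquad\vartheta=\tfrac{s+1-n}{s}\in[0,1).
\]
By gauge invariance, $\nrm{\covD_b^{(s-1)}F[b]}_{L^2}\leq\eta$. So \eqref{eq:b}
yields $\nrm{b}_{H^s}\lesssim\eta+\eta\nrm{b}_{H^s}$, and hence
$\nrm{b}_{H^s}\lesssim\eta$. Next, \eqref{eq:prod} and gauge invariance give
\[
\nrm{f}_{H^{s-1}}\lesssim\nrm{f}_{L^2}+\nrm{\covD_b^{(s-1)}f}_{L^2}
+\eta\nrm{f}_{H^{s-1}}\lesssim\eta+\eta\nrm{f}_{H^{s-1}},
\]
so that $\nrm{f}_{H^{s-1}}\lesssim\eta$.

\pfstep{Step 3: The multiplier bound}
The orthogonal matrix $Q=Ad(O)$ satisfies $\rd Q=Q\,ad(a)-ad(b)\,Q$. Thus
$\rd^{(k)}Q$ is a sum of products of $Q$ with derivatives of $a$ and $b$ of total
weight $k$. By the H\"older and Sobolev inequalities,
\[
\nrm{\rd^{(k)}Q}_{L^{d/k}}\lesssim(1+\nrm{a}_{H^s})^k,\qquad0\leq k\leq s.
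\]
The same holds for $Q^{-1}=Q^{T}$. Now \eqref{eq:mult} follows from the Leibniz
rule and the embeddings $H^k\subset L^{2d/(d-2k)}$, $0\leq k\leq s$.
\end{proof}

\section{Extension and approximation of Yang--Mills initial data sets}
\label{sec:data}
Here we extend small smooth data from a cell to $\R^d$, and show that smooth data
are dense on any ball.

\subsection{Extension of divergence-free fields}
We begin with the linear problem.

\begin{lemma}\label{lem:lin}
For each cell $K$ there is a linear extension operator $\Ext$ for vector fields,
bounded from $H^\sigma(K)$ to $H^\sigma(\R^d)$ for every $\sigma\geq0$, uniformly
in $K$. If $w\in C^\infty(\overline K)$ and $\dv w=0$, then $\dv\Ext w=0$.
\end{lemma}
\begin{proof}
Translate so that $K=\set{q<1}$. For $\lambda\geq1$, the map
$\Phi_\lambda(x)=q(x)^{-\lambda-1}x$ is a diffeomorphism of $\set{q\geq1}$ onto
$\overline K\setminus\set0$ that fixes $\rd K$. Let $T_\lambda w$ be the pullback
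of $w$, viewed as a $(d-1)$-form. Since pullback commutes with $\ud$, the
operator $T_\lambda$ preserves divergence-free fields. To compute it, note that
$\Pi=x\otimes\rd q/q$ is a rank one projection, and that
$D\Phi_\lambda=q^{-\lambda-1}(I-(\lambda+1)\Pi)$. Hence
$\abs{\det D\Phi_\lambda}=\lambda q^{-d(\lambda+1)}$ and
\begin{equation}\label{eq:T}
T_\lambda w=\operatorname{adj}(D\Phi_\lambda)\,w\circ\Phi_\lambda
=q^{-(d-1)(\lambda+1)}\big(\Pi-\lambda(I-\Pi)\big)\,w\circ\Phi_\lambda.
\end{equation}
On $\set{q\geq1}$ each derivative costs at most a factor $O(\lambda)$, so that
\[
\abs{\rd^{(\leq m)}T_\lambda w}\lesssim_m
\lambda^{m+1}q^{-(d-1)(\lambda+1)}\,\abs{\rd^{(\leq m)}w}\circ\Phi_\lambda.
\]
Thus $T_\lambda$ has norm $O(\lambda^{m+1})$ in $C^m$. Since $2(d-1)\geq d$, a
change of variables gives the same bound in $H^m$.

Take an entire function $\sum_{k\geq0}c_kz^k$ with real coefficients whose value
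at $z=2^n$ is $(-1)^n$ for each $n\geq0$. Then $\sum\abs{c_k}2^{kn}<\infty$ for
all $n$, and $\sum c_kP(2^k)=P(-1)$ for every polynomial $P$. For
$w\in C^\infty(\overline K)$, define
\[
\Ext w=w\ \text{ in }K,\qquad
\Ext w=\sum_{k\geq0}c_kT_{2^k}w\ \text{ outside }K.
\]
The series converges in every $C^m$ and $H^m$. At a point of $\rd K$,
\eqref{eq:T} shows that each derivative of $T_\lambda w$ is a polynomial in
$\lambda$. Since $\Phi_{-1}$ is the identity, its value at $\lambda=-1$ is the
corresponding derivative of $w$. So $\Ext w$ is smooth across $\rd K$, and it is
divergence-free if $w$ is.

Finally, $w\mapsto\Ext(w|_K)$ extends to a bounded operator on $H^m(\R^d)$ for
all integers $m\geq0$, and by interpolation on all $H^\sigma(\R^d)$,
$\sigma\geq0$. This is the asserted bound.
\end{proof}

\subsection{Extension of initial data sets}
The nonlinear problem reduces to the linear one by a single identity.

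\begin{proposition}\label{prop:ext}
There is $\delta\in(0,1)$ such that every smooth initial data set $u$ on a closed
cell $\overline K$ with $\nrm{u}_{\calH(K)}\leq\delta$ extends to an initial data
set $\bar u\in H^\infty(\R^d)$. For two such data sets $u,u'$,
\[
\nrm{\bar u}_{\calH}\lesssim\nrm{u}_{\calH(K)},\qquad
\nrm{\bar u-\bar u'}_{\calH}\lesssim\nrm{u-u'}_{\calH(K)}.
\]
\end{proposition}
\begin{proof}
Put $\bar a=\Ext a$. For a vector field $f$ on $\R^d$, let
\[
Nf=\rd\Delta^{-1}[\bar a^j,f_j],\qquad Zf=f-\Ext(f|_K).
\]
By \eqref{eq:prod} with $\sigma=0$ and $\sigma=s-1$, the operator $ZN$ has norm
$O(\nrm{a}_{H^s(K)})$ on $H^{s-1}(\R^d)$. It is linear in $a$. For small $\delta$
we may therefore define
\begin{equation}\label{eq:ext}
\bar e=(I+ZN)^{-1}\Ext e,
\end{equation}
and both estimates follow from the Neumann series. Since $\bar a\in H^\infty$,
the operator $ZN$ maps $H^m$ to $H^{m+1}$ for all $m\geq0$. The equation
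$\bar e=\Ext e-ZN\bar e$ then shows that $\bar e\in H^\infty$. It also shows that
$\bar e=e$ on $K$, because $Zf$ always vanishes there.

To check the constraint, write the same equation as
\[
\bar e+N\bar e=\Ext\big(e+(N\bar e)|_K\big).
\]
On $K$, the field $e+N\bar e$ has divergence $\rd^je_j+[a^j,e_j]=0$. By
Lemma~\ref{lem:lin}, the left side is divergence-free on $\R^d$. This says that
$\rd^j\bar e_j+[\bar a^j,\bar e_j]=0$.
\end{proof}

We fix $\delta$ so small that also $\nrm{\bar u}_{\dot\calH}\leq\delta_0/2$, with
$\delta_0$ as in Theorem~\ref{thm:small}.

\subsection{Approximation by smooth data}
The next lemma requires no smallness.

\begin{lemma}\label{lem:dense}
Let $B$ be a ball. Every initial data set $u\in\calH(B)$ is a limit in $\calH(B)$
of initial data sets that are smooth on $\overline B$.
\end{lemma}
\begin{proof}
Extend $u=(a,e)$ arbitrarily to a pair in $\calH(\R^d)$. After rescaling about
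the center of $B$ by a factor close to $1$, we may assume that \eqref{eq:gauss}
holds near the support of some $\chi\in C_c^\infty$ with $\chi=1$ on $B$.

Let $V=\dot H^1\cap\dot H^s$ and $W=\dot H^{-1}\cap\dot H^{s-2}$. By
\eqref{eq:prod}, $ad(a)$ maps $V\to H^{s-1}$ and $H^{s-1}\to W$ with norm
$O(\nrm{a}_{H^s})$. Both maps are compact: this is Rellich's theorem if
$a\in C_c^\infty$, and follows by density in general. Hence
$\Delta_a=\covD_a\cdot\covD_a$ is a compact perturbation of the isomorphism
$\Delta:V\to W$. If $\Delta_a\varphi=0$, then pairing with $\varphi$ gives
$\covD_a\varphi=0$. So $\abs{\varphi}$ is constant, and $\varphi=0$. Therefore
$\Delta_a:V\to W$ is invertible.

Take $(a^n,f^n)\in C_c^\infty$ converging to $u$ in $\calH$. For large $n$ the
inverses $\Delta_{a^n}^{-1}$ exist and are uniformly bounded. Set
\[
h^n=\chi\,\covD_{a^n}\cdot f^n,\qquad e^n=f^n-\covD_{a^n}\Delta_{a^n}^{-1}h^n.
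\]
Then $e^n$ is smooth by interior elliptic regularity, and $(a^n,e^n)$ satisfies
\eqref{eq:gauss} on $B$. Finally, $h^n\to\chi\,\covD_a\cdot e=0$ in $W$, so
$e^n\to e$ in $H^{s-1}$.
\end{proof}

\section{The local theory for the hyperbolic Yang--Mills equation}
\label{sec:local}

\subsection{Finite speed of propagation}
We need this classical fact only for smooth solutions.

\begin{lemma}\label{lem:fsp}
Two smooth temporal solutions on a cone $\set{t\geq0,\ t+\abs{x-x_0}\leq t_0}$
coincide if they have the same data on its base.
\end{lemma}
\begin{proof}
With $E_j=F_{0j}$, a temporal solution obeys
\[
\rd_tA_j=E_j,\qquad\rd_tE_j=\covD^kF_{kj},\qquad
\rd_tF_{jk}=\covD_jE_k-\covD_kE_j.
\]
Let $\hat A,\hat E,\hat F$ be the differences between the two solutions, and put
$\rho=\abs{\hat A}^2+\abs{\hat E}^2+\sum_{j<k}\abs{\hat F_{jk}}^2$ and
$J_k=2\brk{\hat F_{kj},\hat E^j}$. Then $\abs{J}\leq\rho$ and
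$\rd_t\rho\leq\dv J+C\rho$, where $C$ depends on the two solutions. Integrate
over the slices of the cone and apply Gronwall's inequality.
\end{proof}

\subsection{Local theory on a ball}
For a ball $B$ of radius $R$, let $r=\frac12\min\set{1,R}$ and
\[
\eta_B(u)=\sup_{x\in B}\calE_{B\cap B_r(x)}(u)^{1/2}.
\]
This function is continuous on $\calH(B)$, by \eqref{eq:prod} and the embedding
$\dot H^{s-1}\subset L^{d/2}$. Let $\calU(B)$ be the set of initial data sets in
$\calH(B)$ with $\eta_B<2\eps_*$. By Lemma~\ref{lem:dense}, its subset
$\calU^\infty(B)$ of data smooth on $\overline B$ is dense.

\begin{proposition}\label{prop:ball}
Let $\eps_*$ be sufficiently small, independently of $B$. Then every
$u\in\calU^\infty(B)$ has a smooth temporal solution $A$ on $\calD(B)$. The map
$u\mapsto(A_x,\rd_tA_x)$ extends uniquely to a continuous map
$S_B:\calU(B)\to C\calH(\calD(B))$, which obeys \eqref{eq:bound}.
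\end{proposition}
\begin{proof}
We may assume that $B=B_R$ with $R\geq1$. Indeed, the case $R<1$ follows from
$R=1$ by scaling, since on sets of bounded diameter the $\calH$ norm is
equivalent to the scale-invariant $\dot\calH$ norm.

Choose a maximal $\frac12$-separated set $\set{y_i}$ in $\set{\abs{y}\leq R-1}$.
Let $K_i$ be the corresponding cells and $\Ext_i$ their extension operators. The
balls $B_{3/2}(y_i)$ cover $B$, so there are $\chi_i\in C_c^\infty(B_2(y_i))$,
with uniformly bounded derivatives, whose sum is $1$ on $B$. By
Lemma~\ref{lem:cell},
\begin{equation}\label{eq:cover}
(t,x)\in\calD(B),\quad x\in B_2(y_i)\quad\Longrightarrow\quad(t,x)\in\calD(K_i).
\end{equation}
Each $K_i\subseteq B$ is covered by $O(1)$ balls of radius $\frac14$ centered in
$B$. Hence $\calE_{K_i}(u)\lesssim\eps_*^2$ for $u\in\calU(B)$; for odd $d$ we
use here a partition of unity subordinate to the doubled balls. In the same way,
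$\nrm{a}_{H^s(K_i)}\lesssim M$. We fix $\eps_*$ so that, for
$u\in\calU^\infty(B)$, Lemma~\ref{lem:gauge} applies on each $K_i$ and gives
$\nrm{O\cdot u}_{\calH(K_i)}\leq\delta/2$.

\pfstep{Step 1: Smooth solutions}
Let $u\in\calU^\infty(B)$. For each $i$, take \emph{any} smooth gauge
transformation $O_i$ on $\overline{K_i}$ such that
\begin{equation}\label{eq:adm}
\nrm{O_i\cdot u}_{\calH(K_i)}\leq\delta.
\end{equation}
Extend $O_i\cdot u$ by Proposition~\ref{prop:ext}, and let $\tilde A^i$ be the
smooth solution given by Theorem~\ref{thm:small}. Applying $O_i^{-1}$, we obtain
a smooth temporal solution $A^i$ on $[0,1]\times\overline{K_i}$ with data $u$,
namely
\begin{equation}\label{eq:Ai}
A^i[t]=u+Ad(O_i^{-1})\big(\tilde A^i[t]-\tilde A^i[0]\big).
\end{equation}
By Lemma~\ref{lem:fsp}, $A^i=A^j$ on $\calD(K_i)\cap\calD(K_j)$. By
\eqref{eq:cover}, these solutions define a smooth temporal solution $A$ on
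$\calD(B)$, and
\begin{equation}\label{eq:patch}
A[t]=\sum_i\chi_i\,\Ext_iA^i[t]\qquad\text{on }\calD(B).
\end{equation}
By Lemma~\ref{lem:fsp} again, $A$ does not depend on the choice of the $O_i$. We
use this freedom in each of the next two steps.

\pfstep{Step 2: A-priori bound}
If $\nrm{u}_{\calH(K_i)}\leq\delta$, choose $O_i=Id$. Then
$\nrm{A^i[t]}_{\calH(K_i)}\lesssim\nrm{u}_{\calH(K_i)}$. Otherwise take $O_i$
from Lemma~\ref{lem:gauge}. In that case
$\delta(1+\nrm{a}_{H^s(K_i)})\leq2\nrm{u}_{\calH(K_i)}$, so \eqref{eq:mult} and
\eqref{eq:Ai} give
\[
\nrm{A^i[t]}_{\calH(K_i)}
\lesssim\nrm{u}_{\calH(K_i)}+(1+\nrm{a}_{H^s(K_i)})^s\delta
\lesssim(1+M)^{s-1}\nrm{u}_{\calH(K_i)}.
\]
Now \eqref{eq:bound} follows from \eqref{eq:patch} and the inequalities
\[
\Big\Vert\sum_i\chi_if_i\Big\Vert_{H^\sigma}^2\lesssim\sum_i\nrm{f_i}_{H^\sigma}^2,
\qquad
\sum_i\nrm{\psi(\cdot-y_i)f}_{H^\sigma}^2\lesssim\nrm{f}_{H^\sigma}^2,
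\]
where $\psi\in C_c^\infty$ equals $1$ on $B_8$. These hold for integers
$\sigma\geq0$ by bounded overlap, and for all $\sigma\geq0$ by interpolation.

\pfstep{Step 3: Continuous extension}
Let $u^n\in\calU^\infty(B)$ be a Cauchy sequence in $\calH(B)$, bounded in norm
by $L$. Take $O_i$ from Lemma~\ref{lem:gauge} applied to a single term $u^{n_0}$.
The gauge action is affine, so \eqref{eq:mult} gives
\[
\nrm{O_i\cdot u^n-O_i\cdot u^m}_{\calH(K_i)}
=\nrm{Ad(O_i)(u^n-u^m)}_{\calH(K_i)}
\leq C(1+L)^s\nrm{u^n-u^m}_{\calH(B)}.
\]
The constant does not depend on $n_0$. We may thus fix $n_0$ so that the right
side is at most $\delta/2$ for $n,m\geq n_0$. Then the \emph{same} $O_i$
satisfies \eqref{eq:adm} for all $u^n$ with $n\geq n_0$, and the sequence
$O_i\cdot u^n$ is Cauchy.

By Proposition~\ref{prop:ext}, the extensions of $O_i\cdot u^n$ converge in
$\calH(\R^d)$. Their limit is an initial data set of $\dot\calH$ norm at most
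$\delta_0/2$. By Theorem~\ref{thm:small}, the corresponding solutions converge in
$C([0,1];\dot\calH)$. There are finitely many cells, so \eqref{eq:Ai} and
\eqref{eq:patch} show that the solutions with data $u^n$ converge in
$C\calH(\calD(B))$.

The solution map thus takes Cauchy sequences in the dense set $\calU^\infty(B)$
to convergent sequences. It therefore has a unique continuous extension to
$\calU(B)$, and \eqref{eq:bound} passes to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to exhaust $X$ by balls.

\pfstep{Step 1: Existence, continuity and the bound}
If $B'\subseteq B$, then restriction maps $\calU(B)$ into $\calU(B')$, and
$S_Bu=S_{B'}u$ on $\calD(B')$. This follows from Lemma~\ref{lem:fsp} for smooth
data, and by density in general.

Now let $r_c\geq1$. Then $\eta_B(u)\leq\eps_*$ for every ball $B\subseteq X$ with
$u\in\calH(B)$. Exhausting $X$ by balls $B\Subset X$, we obtain $A$ on
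$\calD(X)$. It solves \eqref{eq:ym} in the sense of distributions, being locally
a limit of smooth solutions in $C_tH^1\cap C_tL^4\cap C^1_tL^2$. It also agrees
with $S_Bu$ when $B$ touches $\rd X$, since $\calD(B)$ is the union of the sets
$\calD(B')$ with $B'\Subset B$. Proposition~\ref{prop:ball} and
Lemma~\ref{lem:fsp} now give (1), (3) and the first part of (2).

For the second part of (2), the closure $\mathcal K$ of the set of translates of
$u$ is a compact subset of $\calU(B_2)$. Hence $S_{B_2}$ is continuous uniformly
at the points of $\mathcal K$. Also $S_{B_2}(\mathcal K)$ is compact, and so is
equicontinuous in $t$ on $[0,1)\times B_1\subseteq\calD(B_2)$. By translation
invariance, these are the two assertions.

\pfstep{Step 2: Uniqueness}
Let $A'$ be a temporal solution with data $u$, and suppose that smooth solutions
$A^n$, not necessarily temporal, converge to it in $C\calH(\calD(B))$. Solve
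$\rd_tO^n=O^nA^n_0$ with $O^n(0)=Id$. Then $O^n$ transforms $A^n$ into a smooth
temporal solution with electric field $Ad(O^n)F^n_{0j}$, whose data tend to $u$
in $\calH(B)$. By Proposition~\ref{prop:ball} and Lemma~\ref{lem:fsp},
$Ad(O^n)F^n_{0j}\to\rd_tA_j$. On the other hand $A^n_0\to0$, so $O^n\to Id$ and
$F^n_{0j}\to\rd_tA'_j$ in $L^2(\calD(B))$. Hence $\rd_tA'=\rd_tA$, and $A'=A$.
\qed

\section{Examples concerning the formulation}\label{sec:examples}
We verify the three claims of Remark~\ref{rem:reading}. All the examples are
smooth Maxwell fields or gauge transforms of them. We assume that $\g$ is
nonabelian, and fix $\xi,\xi'\in\g$ with $Ad(\exp\xi')\xi\neq\xi$.

\subsection{Dependence on the scale}
Consider the solution $A=\kappa t\xi\,\ud x^1$ on the cone over $B_R$, with $R$
large. If $\kappa>0$ is small depending on $R$, then $r_c=\infty$. The data has
$\calH(B_R)$ norm $O(\kappa R^{d/2})$, while
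$\nrm{A(R/2)}_{L^2(B_{R/2})}\gtrsim\kappa R^{d/2+1}$. So the constant in a bound
between inhomogeneous norms depends on the length of the time interval.

\subsection{Dependence on the potential}
Let $d\geq6$ be even. Take the same solution over $B_1$, with $\kappa$ small and
fixed, and apply the gauge transformation $\exp(nx^2\xi')$, where $x^2$ is the
second coordinate. This does not change $r_c$. The new data has norm
$O(n^{s-1})$, while $\nrm{\rd_2^sA_1(\frac12)}_{L^2(B_{1/2})}\gtrsim n^s$. So the
constant in \eqref{eq:bound} cannot be independent of $M$.

\subsection{The uniformly local norm on \texorpdfstring{$\R^d$}{Rd}}
Let $w\in C_c^\infty(B_1;\R^d)$ be nonzero and divergence-free. For
$\lambda\geq1$, let $w_\lambda$ be the free wave with data
$(\lambda w(\lambda x),0)$ at time $\frac12$. Then $\xi w_\lambda$ is a temporal
solution. It is supported in $B_2$ for $0\leq t\leq1$, and its $\dot\calH$ norm
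is independent of $t$ and $\lambda$. The wave kernel is smooth off the light
cone, and $\nrm{\lambda w(\lambda\,\cdot)}_{L^1}\to0$. Hence $w_\lambda[0]\to0$
in $C^\infty(B_{1/3})$ as $\lambda\to\infty$.

Choose logarithmic cutoffs $\phi_n\in C_c^\infty(B_{1/4})$, equal to $1$ near the
origin, with $\nrm{\phi_n}_{H^{d/2}}\to0$. Put $O_n=\exp(\phi_n\xi')$. Then
choose $\lambda_n$ so large that $\phi_n=1$ on the support of
$w_{\lambda_n}(\frac12)$ and
$\nrm{(Ad(O_n)-I)\xi w_{\lambda_n}[0]}_{\calH}\leq\frac1n$. With
$x_n=(10n,0,\dots,0)$ and $\kappa>0$ small, let
\[
A(t,x)=\kappa\xi\sum_nw_{\lambda_n}(t,x-x_n),\qquad
A^n=O_n(\cdot-x_n)\cdot A.
\]
These are smooth temporal solutions, and their data have $r_c\geq1$ for large
$n$. By construction, $A^n[0]-A[0]\to0$ in $\calH(\R^d)$. However,
\[
\nrm{(A^n-A)(\tfrac12)}_{L^d(B_1(x_n))}
\geq\kappa\,\abs{Ad(\exp\xi')\xi-\xi}\,\nrm{w}_{L^d}-o(1).
\]
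Since $\dot H^s\subset L^d$, the solution map is discontinuous at $A[0]$ in the
uniformly local norm. Thus the second part of Theorem~\ref{thm:main}(2) does not
hold for all data.

\begin{thebibliography}{99}
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin, \emph{Fourier analysis
and nonlinear partial differential equations}, Springer, 2011.

\bibitem{Ga} C.~Gavrus, \emph{The gauge-invariant I-method for Yang--Mills},
arXiv:2208.01503.

\bibitem{GS} F.~Gmeineder and S.~Schiffer, \emph{Extensions of divergence-free
fields in $L^1$-based function spaces}, arXiv:2408.04513.

\bibitem{HLZ} R.~Hiptmair, J.~Li and J.~Zou, \emph{Universal extension for
Sobolev spaces of differential forms and applications}, J. Funct. Anal.
\textbf{263} (2012), 364--382.

\bibitem{IMOT} P.~Isett, Y.~Mao, S.-J.~Oh and Z.~Tao, \emph{Integral formulas
for under/overdetermined differential operators via recovery on curves and the
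finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{KMPT} T.~Kato, M.~Mitrea, G.~Ponce and M.~Taylor, \emph{Extension and
representation of divergence-free vector fields on bounded domains}, Math. Res.
Lett. \textbf{7} (2000), 643--650.

\bibitem{KM} S.~Klainerman and M.~Machedon, \emph{Finite energy solutions of the
Yang--Mills equations in $\R^{3+1}$}, Ann. of Math. \textbf{142} (1995),
39--119.

\bibitem{KS} J.~Krieger and J.~Sterbenz, \emph{Global regularity for the
Yang--Mills equations on high dimensional Minkowski space}, Mem. Amer. Math.
Soc. \textbf{223} (2013); arXiv:math/0503382.

\bibitem{KT} J.~Krieger and D.~Tataru, \emph{Global well-posedness for the
Yang--Mills equation in $4+1$ dimensions. Small energy}, Ann. of Math.
\textbf{185} (2017), 831--893; arXiv:1509.00751.

\bibitem{Li} M.~W.~Licht, \emph{Universal extension operators for de Rham
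complexes on bounded Lipschitz domains}, arXiv:2611.39464.

\bibitem{MOT} Y.~Mao, S.-J.~Oh and Z.~Tao, \emph{Initial data gluing in the
asymptotically flat regime via solution operators with prescribed support
properties}, arXiv:2308.13031.

\bibitem{OT} S.-J.~Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation
for connections in an arbitrary topological class}, Comm. Math. Phys.
\textbf{365} (2019), 685--739; arXiv:1709.08604. Statements are numbered as in
the arXiv version.

\bibitem{OT2} S.-J.~Oh and D.~Tataru, \emph{The hyperbolic Yang--Mills equation
in the caloric gauge. Local well-posedness and control of energy dispersed
solutions}, Pure Appl. Anal. \textbf{2} (2020); arXiv:1709.09332. Statements are
numbered as in the arXiv version.

\bibitem{Se} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a
half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

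\bibitem{Uh} K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature},
Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{We} K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical
Society, 2004.
\end{thebibliography}

\end{document}
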